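\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\hh}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\len}{\operatorname{len}}

\title{An energy identity for the Gaussian free field\\ and the dimension of Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_\gamma$ be the dimension of $\gamma$-Liouville quantum gravity (LQG), which is also the ball growth exponent of the mated-CRT map. Let $Q(\xi)$ be the distance exponent of Liouville first passage percolation. We prove an exact identity for the Dirichlet energy of the boundary data in an adapted Loewner exploration of the Gaussian free field. From it we obtain a family of explicit bounds for these exponents, among them
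\[
d_\gamma\le \frac{4}{45}\Big(8+2\gamma^2+\sqrt{304+272\gamma^2+19\gamma^4}\Big)
\qquad\text{and}\qquad
\xi Q(\xi)\ge \sqrt{8-2\xi^2}-2\quad(\xi\le2).
\]
The family improves on the bounds of Gwynne and Pfeffer for $\gamma\in[0.2,1.1]$ and for $\xi\in[0.5,1.83]$. The proof uses no input from random planar maps.

We also show, at a heuristic level, that a Gaussian ansatz in the identity yields exactly $2+\gamma^2/2+\gamma/\sqrt6$. This is the formula for $d_\gamma$ which Ding and Gwynne proposed without a derivation and which agrees closely with simulations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context: the dimension of $\gamma$-Liouville quantum gravity}

For $\gamma\in(0,2)$, the $\gamma$-LQG surface is the random geometry formally given by the metric tensor $e^{\gamma h}(dx^2+dy^2)$, with $h$ a Gaussian free field (GFF). Gwynne, Holden, and Sun~\cite{GHS} studied its distances through a discretization, the mated-CRT map. They bounded the growth exponent of graph distance balls from both sides, and their upper bound was
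\[
d_+=2+\frac{\gamma^2}{2}+\sqrt2\,\gamma .
\]
Ding and Gwynne~\cite{DG20} proved that this exponent exists and is shared by several other random planar maps. It is denoted by $d_\gamma$. The LQG metric has since been constructed~\cite{DDDF,GM}, and $d_\gamma$ is its Hausdorff dimension~\cite{GPkpz}. The value of $d_\gamma$ is still unknown, apart from $d_{\sqrt{8/3}}=4$.

The problem is conveniently phrased in terms of Liouville first passage percolation (LFPP). Fix $\xi>0$ and give a path the length $\int e^{\xi h_\epsilon}\,|dz|$, where $h_\epsilon$ is a mollification of $h$ at scale $\epsilon$. The distance across a square is then $\epsilon^{\lambda(\xi)+o(1)}$, where
\[
\lambda(\xi)=1-\xi Q(\xi)
\]
for an exponent $Q(\xi)>0$~\cite{DGtight,DGS}. The two exponents are related by~\cite{DG20}
\begin{equation}\label{eq-dictionary}
Q(\gamma/d_\gamma)=\frac2\gamma+\frac\gamma2,\qquad\gamma\in(0,2).
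\end{equation}
The values of $\xi$ with $Q(\xi)<2$ form the supercritical phase, which describes LQG with matter central charge in $(1,25)$.

Two closed formulas have been put forward. Watabiki's prediction~\cite{Wat} is equivalent to $\lambda(\xi)=\xi^2$, and it fails for small $\xi$~\cite{DGo}. Ding and Gwynne~\cite{DG20} suggested instead
\begin{equation}\label{eq-DG}
d^{\mathrm{DG}}_\gamma=2+\frac{\gamma^2}{2}+\frac{\gamma}{\sqrt6},\qquad\text{equivalently}\qquad\lambda(\xi)=\frac{\xi}{\sqrt6}.
\end{equation}
Simulations agree very well with~\eqref{eq-DG} for $\gamma\in[1,\sqrt{8/3}]$~\cite{BB}. However, as Gwynne and Pfeffer point out in~\cite{GP}, the formula came without even a heuristic argument.

The best explicit upper bound for $\lambda$ in the literature is~\cite[Theorem 2.3]{GP}, which builds on~\cite{GHS,DG20}:
\begin{equation}\label{eq-GP}
\lambda(\xi)\le
\begin{cases}
\min\big\{\sqrt2\,\xi,\ \tfrac14-\tfrac{\xi^2}{2}\big\},&\xi\le1/\sqrt6,\\[3pt]
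\min\big\{\big(\sqrt{5/2}-1/\sqrt6\big)\xi-\tfrac{\sqrt{15}-2}{6},\ 1\big\},&\xi\ge1/\sqrt6.
\end{cases}
\end{equation}
It rests on counting the points where the field is very negative, and on comparison with the value $\lambda(1/\sqrt6)=1/6$ supplied by uniform planar maps. In this paper we take a different route. We grow a set which outruns the metric ball, and we control its growth through the conformal map onto its complement.

\subsection{Explorations of the free field}\label{sec-explore}

Let $h$ be a whole-plane GFF whose average over the unit circle vanishes. Its covariance in the unit disk $\D$ is $-\log|z-z'|$. We write points of $\D\setminus\{0\}$ as $w=e^{ix-y}$, with $x\in\mathbb R/2\pi\mathbb Z$ and $y>0$, and we regard functions on $\D$ as functions of $(x,y)$. We set
\[
\nabla=(\partial_x,\partial_y),\qquad \Av_yF=\frac1{2\pi}\int_0^{2\pi}F(x,y)\,dx .
\]

Let $(\nu_t)_{t\in[0,1]}$ be probability measures on $\mathbb R/2\pi\mathbb Z$, piecewise constant in $t$. The Loewner--Kufarev equation is
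\begin{equation}\label{eq-loewner}
\partial_tg_t(z)=g_t(z)H_t(g_t(z)),\qquad g_0(z)=z,\qquad H_t(w)=\int\frac{e^{i\theta}+w}{e^{i\theta}-w}\,\nu_t(d\theta).
\end{equation}
It defines decreasing domains $D_t\subset\D$ and conformal maps $g_t:D_t\to\D$ with $g_t(0)=0$ and $g_t'(0)=e^t$. We write
\[
f_t=g_t^{-1},\qquad P_t=\re H_t,\qquad \ell_t(w)=\log\Big|\frac{wf_t'(w)}{f_t(w)}\Big| .
\]
Both $P_t$ and $\ell_t$ are harmonic in $\D$. Moreover $P_t>0$, $\Av_yP_t=1$, and $\ell_t(0)=0$.

We call such a chain an \emph{exploration} of $h$ if the driving measure is updated at the times $j/n$, for some $n\in\mathbb N$, using only the part of $h$ uncovered so far (see Definition~\ref{def-exploration}). Let $\hh_t$ be the harmonic extension into $D_t$ of the values of $h$ outside $D_t$. Given $Q\in\mathbb R$, the \emph{boundary field} of the exploration is the harmonic function
\begin{equation}\label{eq-psi}
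\psi_t=\hh_t\circ f_t+Q\ell_t\qquad\text{on }\D .
\end{equation}
This is the LQG coordinate change formula written on the cylinder.

We will weight the boundary by the rate at which it grows. For a family of random functions $\Phi=(\Phi_t)$ on $\D$, let
\[
\langle\Phi\rangle_y=\int_0^1\E\big[\Av_y(P_t\Phi_t)\big]\,dt .
\]
The quantities of interest are
\begin{equation}\label{eq-mSA}
m(y)=\langle\psi\rangle_y,\qquad S(y)=\langle\log P\rangle_y,\qquad A(y)=\langle|\nabla\psi|^2\rangle_y,\qquad
\mathcal E_t(y)=\int_y^\infty\Av_{y'}|\nabla\psi_t|^2\,dy' .
\end{equation}

\subsection{Basic notation}

We write $B_r(z)$ for a Euclidean ball and $h_r(z)$ for the average of $h$ over $\partial B_r(z)$. The Euclidean gradient is $\nabla_z$, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable. Given $\delta\in(0,1)$ we put $L=\log\delta^{-1}$. An event holds \emph{with high probability} if its probability tends to $1$ as $\delta\to0$. The letters $c,C$, and the constants implicit in $O(\cdot)$ and $\asymp$, are deterministic and do not depend on $\delta$.

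\subsection{Main results}

Our first result is a family of lower bounds for $Q(\xi)$.

\begin{thm}\label{thm-Q}
For every $\xi>0$ and $p>0$, the exponent $Q=Q(\xi)$ satisfies
\begin{equation}\label{eq-main}
p^2(1-\xi Q)\le\frac{\xi^2}{2}+\Big(p^2-p+\frac{\xi Q}{2}\Big)^2 .
\end{equation}
Consequently, for every $p\ge1/2$ for which the square root is real,
\begin{equation}\label{eq-Qbound}
\xi Q(\xi)\ge\sqrt{4p^2(3p^2-2p+1)-2\xi^2}-2p(2p-1).
\end{equation}
\end{thm}

The choice $p=1$ gives $\xi Q(\xi)\ge\sqrt{8-2\xi^2}-2$, and in particular $Q(2/3)\ge1$. By~\eqref{eq-dictionary}, the theorem also bounds the dimension.

\begin{thm}\label{thm-d}
Let $\gamma\in(0,2)$ and $k=2+\gamma^2/2$. For every $p\in(0,2)$,
\begin{equation}\label{eq-dbound}
d_\gamma\le\frac{(2p-1)k+\sqrt{(3p^2-2p+1)k^2+2p(2-p)\gamma^2}}{2p^2(2-p)} .
\end{equation}
In particular, taking $p=3/4$,
\[
d_\gamma\le\frac4{45}\Big(8+2\gamma^2+\sqrt{304+272\gamma^2+19\gamma^4}\Big).
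\]
\end{thm}

By~\cite[Theorem 1.6]{DG20}, the right side of~\eqref{eq-dbound} is an upper bound for the ball growth exponent of the mated-CRT map. At $\gamma=1$ it also bounds that of the Schnyder wood-decorated map. Tables~\ref{tab-d} and~\ref{tab-Q} give some values.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|c}
$\gamma$&$d_+$~\cite{GHS}&from~\eqref{eq-GP}&Theorem~\ref{thm-d}&$d_\gamma^{\rm DG}$\\\hline
$1/4$&2.385&2.385&2.309\ \ $(p=2/3)$&2.133\\
$1/2$&2.833&2.774&2.473\ \ $(p=3/4)$&2.329\\
$3/4$&3.342&2.913&2.724\ \ $(p=3/4)$&2.587\\
$1$&3.915&3.120&3.053\ \ $(p=4/5)$&2.908\\
$\sqrt{8/3}$&5.643&4&4.196\ \ $(p=0.85)$&4
\end{tabular}
\caption{Upper bounds for $d_\gamma$, and the value~\eqref{eq-DG}.}\label{tab-d}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c}
$\xi$&from~\eqref{eq-GP}&Theorem~\ref{thm-Q}&from~\eqref{eq-DG}\\\hline
$1/2$&1.451&1.493\ \ $(p=0.9)$&1.592\\
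$2/3$&0.795&1.000\ \ $(p=1)$&1.092\\
$1$&0.139&0.490\ \ $(p=1.15)$&0.592\\
$3/2$&0&0.135\ \ $(p=1.4)$&0.258
\end{tabular}
\caption{Lower bounds for $Q(\xi)$, and the value $1/\xi-1/\sqrt6$ given by~\eqref{eq-DG}.}\label{tab-Q}
\end{table}

\begin{remark}[Range of the improvement]
For fixed $p$, the upper bound for $\lambda$ given by~\eqref{eq-Qbound} is convex in $\xi$. The bound~\eqref{eq-GP} is concave on each side of $1/\sqrt6$. So the two can be compared on an interval by comparing them at its endpoints. The choice $p=3/4$ is strictly better than~\eqref{eq-GP} for $\xi\in[0.085,0.345]$, which gives a better bound on $d_\gamma$ for every $\gamma\in[0.2,1.1]$. The choices $p=1$ and $p=3/2$ together are strictly better for $1/2\le\xi<\sqrt{27/8}\approx1.837$.
\end{remark}

\begin{remark}[What is not proven]
We do not determine $d_\gamma$, and our bounds are not sharp. They are weaker than~\eqref{eq-GP} near $\gamma=\sqrt{8/3}$, where~\eqref{eq-GP} uses the known exact value. They are also weaker as $\gamma\to0$, where the best choice of $p$ in~\eqref{eq-dbound} gives $9/4$ instead of $2$. They give no information for $\xi\ge\sqrt{27/8}$.
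\end{remark}

Both theorems come from the following identity. It holds however the driving measures are chosen, and it does not involve the metric.

\begin{thm}[Energy identity]\label{thm-energy}
For every exploration of $h$, every $Q\in\mathbb R$, and every $y>0$, the quantities in~\eqref{eq-mSA} are finite, $m$ is smooth, and
\begin{equation}\label{eq-energy}
A(y)=\frac1{2\sinh^2y}-\frac Q2\,m''(y)+\frac1{e^{2y}-1}-\E[\mathcal E_1(y)] .
\end{equation}
\end{thm}

The left side is the rate at which Dirichlet energy leaves the region above height $y$ as the exploration proceeds. The first term on the right is the rate at which the GFF supplies new energy. The second is the contribution of the coordinate change. The last two terms are the initial and final energies.

\subsection{A heuristic derivation of the Ding--Gwynne formula}\label{sec-heuristic}

The argument of this subsection is not rigorous and is not used in any proof.

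Take $Q=Q(\xi)$. A metric ball should advance at a rate proportional to $e^{-\xi\psi}$ along the uniformized boundary. Suppose that $\psi$ were Gaussian, with covariance $-2\sigma\log|x-x'|$ on the boundary at small distances, for an unknown $\sigma>0$.

The total mass of $e^{-\xi\psi}$, regularized at height $\delta$, would then be about $\delta^{-\sigma\xi^2}$. The scaling of the metric requires this mass to be about $\delta^{-\lambda}$; Lemma~\ref{lem-clock} below proves one half of that statement. Hence
\begin{equation}\label{eq-heur1}
\lambda=1-\xi Q=\sigma\xi^2 .
\end{equation}
Weighting by $e^{-\xi\psi(x_0)}$ adds $2\sigma\xi\log|x-x_0+iy|$ to the field. Averaging over $x_0$ with the Poisson kernel gives, as $y\to0$,
\[
m''(y)\sim-\frac{2\sigma\xi}{y^2},\qquad A(y)\sim\frac{\sigma+2\sigma^2\xi^2}{y^2}.
\]
The last two terms of~\eqref{eq-energy} would be of order $1/y$. So the identity forces
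\begin{equation}\label{eq-heur2}
\sigma+2\sigma^2\xi^2=\tfrac12+\sigma\xi Q .
\end{equation}
Substituting~\eqref{eq-heur1} into~\eqref{eq-heur2} gives $6\sigma^2\xi^2=1$, that is, $\lambda=\xi/\sqrt6$. This is exactly~\eqref{eq-DG}, including the constant, and the value $d_{\sqrt{8/3}}=4$ was not used.

Miller and Sheffield~\cite[Section 3.3]{QLE} obtain Watabiki's formula by taking $\psi$ to be a free-boundary GFF. In our notation this is~\eqref{eq-heur1} with $\sigma=1$. That choice satisfies~\eqref{eq-heur2} only at $\xi=1/\sqrt6$. We do not expect $\psi$ to be exactly Gaussian for other values of $\xi$, so the computation explains~\eqref{eq-DG} only as an approximation. The proof of Theorem~\ref{thm-Q} replaces the Gaussian evaluation of $A$ by a Cauchy--Schwarz lower bound which needs no assumption on the law of $\psi$.

\subsection{Related works}

\subsubsection{Bounds for the exponents}

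Besides~\cite{GHS,DG20,GP}, lower bounds for $d_\gamma$ appear in~\cite{DGo,Ang}. Cardoso-Perell\'o and Contreras-Hip~\cite{CC} improve the lower bound of~\cite{GP} for $\gamma<\sqrt{8/3}$, and its upper bound for $\gamma\in(\sqrt{8/3},2)$, by non-explicit amounts. Ding, Gwynne, and Sep\'ulveda~\cite{DGS} show that $Q(\xi)>0$ for all $\xi$, with a lower bound of the form $c_0\xi^{-1}e^{-c_1\xi}$ for non-explicit constants.

\subsubsection{Loewner growth}

The idea of describing an LQG metric ball by a Loewner chain driven by $e^{-\xi\psi}$ is due to Miller and Sheffield~\cite{QLE}. The process in Section~\ref{sec-gibbs} is a regularized version of their equation, in the spirit of the Hastings--Levitov model~\cite{HL}. We do not need it to converge or to be stationary.

The evolution of $\hh_t$ is an instance of the theory of local sets~\cite{SS} and of Hadamard's variational formula; see also~\cite{HN}. Viklund and Wang~\cite{VW} prove a different, deterministic, relation between Loewner--Kufarev chains and Dirichlet energy. Bounding a growth process through the growth of its capacity is a familiar idea in the study of diffusion-limited aggregation~\cite{Hal}. The identities of Lemma~\ref{lem-static} are of the classical Hardy--Stein type; see~\cite{Pom}.

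\subsection{Outline}

Section~\ref{sec-prelim} collects what we need about the LQG metric, Loewner chains, and circle averages.

In Section~\ref{sec-energy} we prove Theorem~\ref{thm-energy}. By expanding a square we deduce an upper bound for the free energy $-\xi m(\delta)-S(\delta)$ of an arbitrary exploration (Proposition~\ref{prop-free}).

In Section~\ref{sec-gibbs} we consider the exploration driven by the Gibbs measure of $\psi_t$ at height $2\delta$. Up to a small error, its free energy is at least the expected logarithm of its partition function. When it is run at speed equal to the partition function, it outruns the metric ball. This forces the partition function to be typically at least $\delta^{-\lambda+o(1)}$. Comparing the two estimates proves Theorems~\ref{thm-Q} and~\ref{thm-d}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Background on the LQG metric}

For each $\xi>0$, rescaled LFPP converges to a length metric $D_h$, which may take the value $\infty$ in the supercritical phase~\cite{GM,DGuniq}. It is covariant under translations and scalings, with background charge $Q=Q(\xi)$. Paths which are continuous for $D_h$ are continuous in the Euclidean sense.

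We use two facts about $D_h$. Both follow from~\cite[Proposition 1.8]{Pfe}, which extends~\cite[Proposition 3.1]{DFGPS} to all $\xi$, together with this covariance.

\begin{enumerate}
\item[(M1)] Almost surely, there is a path of finite $D_h$-length from $\partial\D$ to $\partial B_{1/100}(0)$.
\item[(M2)] For every $b>0$ there is a constant $C_b$ such that, for all $a\in\mathbb C$, $\rho>0$ and $s\in(0,1)$,
\[
\mathbb P\Big[D_h\big(\partial B_\rho(a),\partial B_{2\rho}(a)\big)<s\,\rho^{\xi Q}e^{\xi h_\rho(a)}\Big]\le C_b\,s^b .
\]
\end{enumerate}

\subsection{Basic properties of Loewner chains}

For a chain~\eqref{eq-loewner} and $z\in D_t$, let
\[
G_t(z)=-\log|g_t(z)|,\qquad R_t(z)=\frac{1-|g_t(z)|^2}{|g_t'(z)|}.
\]
Thus $G_t(z)$ is the height $y$ of $g_t(z)$, and $R_t(z)\le1$ is the conformal radius of $D_t$ seen from $z$. We set $G_t=0$ outside $D_t$. For $z\ne0$, the function $t\mapsto G_t(z)$ is continuous, and it is strictly decreasing while it is positive. By the Koebe quarter theorem, $B_{R_t(z)/4}(z)\subset D_t$. The definitions give
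\begin{equation}\label{eq-R}
R_t(z)=2|z|\,\sinh(G_t(z))\,e^{\ell_t(g_t(z))},\qquad R_t\,|\nabla_zG_t|=2\sinh G_t .
\end{equation}

At height $y$, the formula for $H_t$ and Harnack's inequality give
\begin{equation}\label{eq-harnack}
|H_t|\le\coth(y/2),\qquad|\nabla\log P_t|\le\frac1{\sinh y}.
\end{equation}
From~\eqref{eq-loewner} we have $\partial_t\log g_t=H_t(g_t)$ and $\partial_t\log(g_t'/g_t)=g_tH_t'(g_t)$. Since $\re(wH_t'(w))=-\partial_yP_t$, it follows that
\begin{equation}\label{eq-evolution}
\partial_tG_t=-P_t\circ g_t,\qquad\partial_t(\ell_t\circ g_t)=(\partial_yP_t)\circ g_t .
\end{equation}
Combining \eqref{eq-R}--\eqref{eq-evolution}, we get
\[
\partial_t\log R_t=-P_t\coth y+\partial_yP_t\in[-P_t\coth(y/2),\,0],
\]
where $P_t$ is evaluated at $g_t(z)$ and $y=G_t(z)$. Therefore, as long as $z\in D_t\setminus\{0\}$,
\begin{equation}\label{eq-monotone}
t\mapsto R_t(z)\ \text{ is non-increasing}\qquad\text{and}\qquad t\mapsto\frac{R_t(z)}{\sinh^2(G_t(z)/2)}\ \text{ is non-decreasing.}
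\end{equation}

\subsection{Explorations}

By the Markov property of the GFF, $h|_\D$ is the sum of a harmonic function $\hh_0$ and an independent zero-boundary GFF. The function $\hh_0$ is centered Gaussian with covariance $-\log|1-z\bar z'|$.

\begin{defn}\label{def-exploration}
Let $n\in\mathbb N$, $t_j=j/n$, and $\F_0=\sigma(\hh_0)$. An \emph{exploration} is constructed by induction on $j$ as follows. Suppose that the chain up to time $t_j$ and the function $\hh_{t_j}$ are $\F_j$-measurable. Suppose also that, given $\F_j$, the field $h|_{D_{t_j}}-\hh_{t_j}$ is a zero-boundary GFF in $D_{t_j}$.

Choose an $\F_j$-measurable probability measure and use it as $\nu_t$ for $t\in[t_j,t_{j+1})$. For $t\in[t_j,t_{j+1}]$, the domain $D_t$ is $\F_j$-measurable. So, conditionally on $\F_j$, the Markov property splits $h|_{D_t}-\hh_{t_j}$ into a harmonic function and an independent zero-boundary GFF in $D_t$. Define $\hh_t$ by letting $\hh_t-\hh_{t_j}$ be this harmonic function. Finally, let $\F_{j+1}=\F_j\vee\sigma(\hh_{t_{j+1}})$.
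\end{defn}

Let $t\in[t_j,t_{j+1}]$. Given $\F_j$, the function $\hh_t-\hh_{t_j}$ is centered Gaussian on $D_t$. Its covariance is the Green function of $D_{t_j}$ minus that of $D_t$. The Green function of $D_t$ is
\[
\log\big|1-g_t(z)\overline{g_t(z')}\big|-\log|g_t(z)-g_t(z')| .
\]
Apply $4\partial_z\partial_{\bar z'}$ to the covariance and set $z'=z$. The second logarithms contribute nothing, since their difference is locally the real part of a holomorphic function of $(z,z')$. We obtain
\begin{equation}\label{eq-hadamard}
\E\big[|\nabla_z(\hh_t-\hh_{t_j})(z)|^2\,\big|\,\F_j\big]=2R_t(z)^{-2}-2R_{t_j}(z)^{-2}.
\end{equation}
In the same way, $\E|\nabla_z\hh_0|^2=2R_0^{-2}$. Since $\hh_0(0)=0$ and $R_t(0)=e^{-t}$, the variable $\hh_t(0)$ has mean $0$ and variance $t$.

For an $\F_j$-measurable point $z\in D_{t_j}$, let
\[
\widehat h_j(z)=h_{R_{t_j}(z)/8}(z).
\]
The circle used here lies in $D_{t_j}$. By the mean value property and the formula for the variance of a circle average,
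\begin{equation}\label{eq-hat}
\text{given $\F_j$, the variable $\widehat h_j(z)$ is Gaussian with mean $\hh_{t_j}(z)$ and variance $\log 8$.}
\end{equation}

\subsection{Circle average estimates}

We use the version of $(z,r)\mapsto h_r(z)$ which is jointly continuous~\cite{DS}. Fix $K\ge8$ and let $\mathcal S=\overline{B_2(0)}\times[\delta^4,1]$. Define
\[
M=\sup_{(z,r)\in\mathcal S}|h_r(z)|,\qquad\Omega=\sup|h_r(z)-h_{r'}(z')| .
\]
The second supremum is over $(z,r),(z',r')\in\mathcal S$ with $|z-z'|\le Kr$ and $K^{-1}\le r'/r\le K$.

\begin{lem}\label{lem-gff}
We have $\|M\|_2=O(L)$ and $\|\Omega\|_2=O(L^{1/2})$. Moreover, for each $\xi,\zeta>0$ the following holds with high probability. For all $z\in\overline\D$ and $r\in[\delta^3,1]$, every path from $z$ to $\partial B_r(z)$ has $D_h$-length at least
\[
\delta^\zeta\,r^{\xi Q(\xi)}e^{\xi h_r(z)} .
\]
\end{lem}

\begin{proof}
Let $\mathcal N$ be the set of pairs $(a,\rho)$ such that $\rho\in[\delta^4/2,1]$ is a power of $2$ and $a\in\rho\mathbb Z^2\cap B_3(0)$. It has $\delta^{-O(1)}$ elements. For $(a,\rho)\in\mathcal N$, let
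\[
Y_{a,\rho}=\sup\big\{|h_r(z)-h_\rho(a)|:\ |z-a|\le4K\rho,\ \ \rho/(4K)\le r\le4K\rho\big\}.
\]
The law of $h$ modulo constants is invariant under translations and scalings, so the law of $Y_{a,\rho}$ does not depend on $(a,\rho)$. It has Gaussian tails by the Borell--TIS inequality. Hence $\|\max_{\mathcal N}Y_{a,\rho}\|_2=O(L^{1/2})$. Each $h_\rho(a)$ is centered Gaussian with variance $O(L)$, so $\|\max_{\mathcal N}|h_\rho(a)|\|_2=O(L)$. The two moment bounds follow, because
\[
\Omega\le2\max_{\mathcal N}Y_{a,\rho}\qquad\text{and}\qquad M\le\max_{\mathcal N}Y_{a,\rho}+\max_{\mathcal N}|h_\rho(a)| .
\]

By (M2) and a union bound, with high probability
\[
D_h\big(\partial B_\rho(a),\partial B_{2\rho}(a)\big)\ge\delta^{\zeta/2}\rho^{\xi Q}e^{\xi h_\rho(a)}\qquad\text{for all }(a,\rho)\in\mathcal N .
\]
By Markov's inequality, we also have $\Omega\le L^{2/3}$ with high probability. Given $z$ and $r$, choose $(a,\rho)\in\mathcal N$ with $r/8<\rho\le r/4$ and $|a-z|<\rho$. A path from $z$ to $\partial B_r(z)$ crosses from $\partial B_\rho(a)$ to $\partial B_{2\rho}(a)$. Its length is therefore at least $\delta^{\zeta/2}(r/8)^{\xi Q}e^{\xi h_r(z)-\xi L^{2/3}}$. This gives the claim for small $\delta$.
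\end{proof}

\section{The energy identity}\label{sec-energy}

Throughout this section we fix an exploration and a number $Q\in\mathbb R$.

\subsection{Proof of Theorem~\ref{thm-energy}}

We begin with some deterministic identities.

\begin{lem}\label{lem-static}
Let $P$ be the Poisson integral of a probability measure $\nu$, normalized so that $P(0)=1$. Let $\psi$ be a real harmonic function on $\D$, and put $\mu(y)=\Av_y(P\psi)$. Then
\begin{gather}
\mu(y)=\int\psi(x,2y)\,\nu(dx),\qquad\mu'(y)=2\Av_y(P\,\partial_y\psi),\qquad\mu''(y)=2\Av_y(\nabla P\cdot\nabla\psi),\label{eq-static1}\\
\int_y^\infty\Av_{y'}\big(\nabla\psi\cdot\nabla\partial_yP\big)\,dy'=-\tfrac14\mu''(y),\label{eq-static2}\\
\frac{d^2}{dy^2}\Av_y(P\log P)=\Av_y\big(P\,|\nabla\log P|^2\big),\qquad\Av_y(P\,\partial_y\log P)=0.\label{eq-static3}
\end{gather}
\end{lem}

\begin{proof}
Write $\psi=a_0+\re\sum_{l\ge1}a_lw^l$ and $P=1+\re\sum_{l\ge1}b_lw^l$, where $b_l=2\int e^{-il\theta}\nu(d\theta)$. Put $c_l=\frac12\re(a_l\bar b_l)$. Then
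\[
\mu(y)=a_0+\sum_{l\ge1}c_le^{-2ly},
\]
and this is also the value of $\int\psi(x,2y)\,\nu(dx)$. Similarly,
\[
\Av_y(P\,\partial_y\psi)=-\sum_l l\,c_le^{-2ly},\qquad
\Av_y(\partial_xP\,\partial_x\psi)=\Av_y(\partial_yP\,\partial_y\psi)=\sum_l l^2c_le^{-2ly}.
\]
This proves~\eqref{eq-static1}. By Green's formula, the left side of~\eqref{eq-static2} equals $-\Av_y(\partial_y\psi\,\partial_yP)=-\mu''(y)/4$. Finally, \eqref{eq-static3} follows by averaging the identity $\Delta(P\log P)=|\nabla P|^2/P$ over $x$, and by differentiating $\Av_yP=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-energy}]
We will differentiate the conditional expectation of $\mathcal E_t(y)$ during a single time step. Fix $y>0$ and let
\[
U_t=\{z\in D_t:G_t(z)>y\}=f_t(B_{e^{-y}}(0)).
\]
These domains decrease in $t$. Let $\Psi_t=\psi_t\circ g_t=\hh_t+Q\,\ell_t\circ g_t$. Conformal invariance gives
\begin{equation}\label{eq-invariance}
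\mathcal E_t(y)=\frac1{2\pi}\int_{U_t}|\nabla_z\Psi_t|^2\,d^2z,\qquad
\frac1{2\pi}\int_{U_t}2R_t^{-2}\,d^2z=\int_0^{e^{-y}}\frac{2r\,dr}{(1-r^2)^2}=\frac1{e^{2y}-1}.
\end{equation}
Since $\ell_0=0$ and $\E|\nabla_z\hh_0|^2=2R_0^{-2}$, we have in particular
\begin{equation}\label{eq-initial}
\E[\mathcal E_0(y)]=\frac1{e^{2y}-1}.
\end{equation}

\medskip
\noindent\emph{Step 1: integrability.}
Let $J_t=\frac1{2\pi}\int_{U_t}|\nabla_z\hh_t|^2\,d^2z$. By~\eqref{eq-hadamard} and~\eqref{eq-invariance},
\[
\E[J_t\mid\F_j]\le J_{t_j}+(e^{2y}-1)^{-1}\qquad\text{for }t\in[t_j,t_{j+1}].
\]
Hence $\sup_t\E J_t<\infty$, and this holds for every $y>0$. We also know that $\E[\hh_t(0)^2]\le1$. By the Koebe distortion theorem, the functions $\ell_t$ are bounded on each compact subset of $\D$ by a deterministic constant.

Interior estimates for harmonic functions now show the following: the supremum of $\psi_t$, or of any of its derivatives, over a compact subset of $\D$ is bounded in $L^2$ uniformly in $t$. The functions $P_t$ and $\log P_t$ obey deterministic bounds of the same kind. So the quantities in~\eqref{eq-mSA} are finite, and derivatives in $y$ commute with the expectation and the time integral.

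\medskip
\noindent\emph{Step 2: the conditional energy during one step.}
Condition on $\F_j$ and let $t\in[t_j,t_{j+1}]$. The chain is then deterministic on this time interval. Put
\[
\overline\Psi_t=\E[\Psi_t\mid\F_j]=\hh_{t_j}+Q\,\ell_t\circ g_t,\qquad
\varphi_t=|\nabla_z\overline\Psi_t|^2-2R_{t_j}^{-2}.
\]
By~\eqref{eq-hadamard},
\begin{equation}\label{eq-varphi}
\varphi_t=\E\big[|\nabla_z\Psi_t|^2\,\big|\,\F_j\big]-2R_t^{-2}.
\end{equation}
Together with~\eqref{eq-invariance}, this gives
\begin{equation}\label{eq-conditional}
\E[\mathcal E_t(y)\mid\F_j]=\frac1{2\pi}\int_{U_t}\varphi_t\,d^2z+\frac1{e^{2y}-1}.
\end{equation}

\medskip
\noindent\emph{Step 3: differentiation in time.}
The function $\varphi_t(z)$ is smooth in $(t,z)$ for $z$ near $\overline{U_t}$. By~\eqref{eq-evolution}, the curve $\partial U_t$ moves inward with normal speed $(P_t\circ g_t)/|\nabla_zG_t|$. Its length element is $dx/|\nabla_zG_t|$. So for $t\in(t_j,t_{j+1})$, the derivative of~\eqref{eq-conditional} is
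\begin{equation}\label{eq-derivative}
\frac1{2\pi}\int_{U_t}\partial_t\varphi_t\,d^2z-\Av_y\Big(P_t\cdot\frac{\varphi_t}{|\nabla_zG_t|^2}\circ f_t\Big).
\end{equation}

Consider the first term. By~\eqref{eq-evolution},
\[
\partial_t\varphi_t=2Q\,\nabla_z\overline\Psi_t\cdot\nabla_z\big((\partial_yP_t)\circ g_t\big).
\]
Let $\mu_t(y)=\Av_y(P_t\psi_t)$. By conformal invariance and~\eqref{eq-static2}, the first term of~\eqref{eq-derivative} equals $-\frac Q2\,\E[\mu_t''(y)\mid\F_j]$.

Now consider the second term. By~\eqref{eq-varphi} and~\eqref{eq-R}, at height $y$ we have
\[
\frac{\varphi_t}{|\nabla_zG_t|^2}\circ f_t=\E\big[|\nabla\psi_t|^2\,\big|\,\F_j\big]-\frac1{2\sinh^2y}.
\]
Since $\Av_yP_t=1$, we conclude that
\[
\frac{d}{dt}\E[\mathcal E_t(y)\mid\F_j]
=\frac1{2\sinh^2y}-\E\Big[\Av_y\big(P_t|\nabla\psi_t|^2\big)+\frac Q2\mu_t''(y)\ \Big|\ \F_j\Big].
\]
Integrate over $[t_j,t_{j+1}]$, take expectations, and sum over $j$. This gives
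\[
\E[\mathcal E_1(y)]-\E[\mathcal E_0(y)]=\frac1{2\sinh^2y}-A(y)-\frac Q2m''(y).
\]
In view of~\eqref{eq-initial}, this is~\eqref{eq-energy}.
\end{proof}

\subsection{Upper bound for the free energy}

For $\xi,p>0$, define
\begin{equation}\label{eq-Lambda}
q=p^2-p+\frac{\xi Q}{2},\qquad\Lambda=\frac{\xi^2/2+q^2}{p^2}.
\end{equation}

\begin{prop}\label{prop-free}
There is a constant $C$, depending only on $\xi$, $p$ and $Q$, such that for every exploration and every $\delta\in(0,1)$,
\[
-\xi\,m(\delta)-S(\delta)\le\Lambda\log\delta^{-1}+C .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-static}, all of the inner products between $\nabla\psi$, $\nabla\log P$ and the vertical unit vector $\mathbf e$, except for $A$, can be written in terms of $m$ and $S$:
\begin{equation}\label{eq-gram}
\langle\nabla\psi\cdot\nabla\log P\rangle_y=\tfrac12m'',\quad
\langle\nabla\psi\cdot\mathbf e\rangle_y=\tfrac12m',\quad
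\langle|\nabla\log P|^2\rangle_y=S'',\quad
\langle\nabla\log P\cdot\mathbf e\rangle_y=0,\quad\langle1\rangle_y=1 .
\end{equation}
Theorem~\ref{thm-energy} controls $A$ as well. The proposition expresses the positivity of the resulting Gram matrix.

\medskip
\noindent\emph{Step 1: a priori bounds.}
By~\eqref{eq-harnack} and~\eqref{eq-gram}, $0\le S''(y)\le1/\sinh^2y$. Both $S$ and $S'$ tend to $0$ as $y\to\infty$, because $P_t(0)=1$. Hence $|S'(y)|\le\coth y-1\le1/y$ and $|S(1)|\le C$.

Let $a=A(y)^{1/2}\sinh y$. The Cauchy--Schwarz inequality and~\eqref{eq-gram} give
\[
|m'(y)|\le\frac{2a}{\sinh y},\qquad|m''(y)|\le\frac{2a}{\sinh^2y}.
\]
Since $\mathcal E_1\ge0$ and $e^{2y}-1\ge4\sinh^2y$, Theorem~\ref{thm-energy} gives $a^2\le\frac34+|Q|a$. Thus $a\le1+|Q|$. As $y\to\infty$, we have $m(y)\to\int_0^1\E[\hh_t(0)]\,dt=0$. Therefore $|m'(y)|\le C/y$ and $|m(1)|\le C$. None of these constants depends on the exploration.

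Integrating by parts, we obtain
\begin{equation}\label{eq-parts}
\int_\delta^1yS''\,dy=S(\delta)+O(1),\qquad
\int_\delta^1ym''\,dy=m(\delta)+O(1),\qquad
-\int_\delta^1m'\,dy=m(\delta)+O(1).
\end{equation}

\medskip
\noindent\emph{Step 2: expanding a square.}
By~\eqref{eq-gram},
\[
0\le\Big\langle\Big|\xi\nabla\psi+p\nabla\log P-\frac qy\,\mathbf e\Big|^2\Big\rangle_y
=\xi^2A+p^2S''+\frac{q^2}{y^2}+\xi p\,m''-\frac{\xi q}{y}\,m' .
\]
Theorem~\ref{thm-energy} implies that
\[
A\le\frac1{2y^2}-\frac Q2m''+\frac1{2y}.
\]
Substitute this, multiply by $y$, and integrate over $[\delta,1]$. By~\eqref{eq-parts},
\[
0\le\Big(\frac{\xi^2}{2}+q^2\Big)\log\delta^{-1}+p^2S(\delta)+\xi\Big(p-\frac{\xi Q}{2}+q\Big)m(\delta)+O(1).
\]
The value of $q$ in~\eqref{eq-Lambda} makes $p-\xi Q/2+q=p^2$. Dividing by $p^2$ completes the proof.
\end{proof}

\section{Comparison with the LQG metric}\label{sec-gibbs}

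From now on we fix $\xi,p>0$, and we take $Q=Q(\xi)$ and $\lambda=1-\xi Q$.

\subsection{The Gibbs exploration}

Let $N$ be a large integer, and set
\[
\delta=\frac1N,\qquad n=N^3,\qquad x_k=\frac{2\pi k}{N},\qquad w_k=e^{ix_k-2\delta}\quad(1\le k\le N).
\]

\begin{defn}
The \emph{Gibbs exploration} is the exploration whose driving measure on $[t_j,t_{j+1})$ has an atom of mass $\nu_{j,k}$ at each $x_k$, where
\[
\nu_{j,k}=\frac{e^{-\xi\psi_{t_j}(w_k)}}{NZ_j},\qquad Z_j=\frac1N\sum_{k=1}^Ne^{-\xi\psi_{t_j}(w_k)} .
\]
\end{defn}

Let $v_{j,k}=f_{t_j}(w_k)$, which is $\F_j$-measurable. For $t\in[t_j,t_{j+1})$ we have
\begin{equation}\label{eq-poisson}
P_t(x,y)=\sum_k\nu_{j,k}\,\Pi(x-x_k,y),\qquad\text{where}\quad\Pi(x,y)=\frac{\sinh y}{\cosh y-\cos x}.
\end{equation}
The time step is small enough that the geometry at height of order $\delta$ changes little during one step. The next lemma makes this precise.

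\begin{lem}\label{lem-geometry}
There is a universal constant $C$ such that the following holds for large $N$. Let $t\in[t_j,t_{j+1}]$, and let $z=f_t(e^{ix-y})$ with $\delta/2\le y\le2\delta$. Let $k$ satisfy $|x-x_k|\le\pi\delta$ modulo $2\pi$, and write $v=v_{j,k}$ and $R=R_t(z)$. Then
\[
|z|,|v|\ge\frac1{12},\qquad R\ge\frac{\delta^2}{C},\qquad|z-v|\le CR,\qquad
\frac RC\le R_{t_j}(z),\,R_{t_j}(v)\le CR .
\]
Moreover, $e^{\ell_t(e^{ix-y})}$ and $e^{\ell_{t_j}(w_k)}$ both lie between $R/(C\delta)$ and $CR/\delta$.
\end{lem}

\begin{proof}
For $s\in[0,1]$, the Koebe growth and distortion theorems give
\[
|f_s(w)|\ge\frac{e^{-1}|w|}{(1+|w|)^2},\qquad R_s(f_s(w))\ge e^{-1}\frac{(1-|w|)^2}{(1+|w|)^2}.
\]
This proves the first two assertions.

For $s\in[t_j,t]$ we have $G_s(z)\ge\delta/2$. By~\eqref{eq-harnack}, $|\partial_s\log g_s(z)|\le\coth(\delta/4)\le5/\delta$. Since $t-t_j\le\delta^3$, the $(x,y)$-coordinates of $g_{t_j}(z)$ and $g_t(z)$ differ by at most $5\delta^2$. It follows from~\eqref{eq-monotone} that $R_{t_j}(z)\asymp R$. It also follows that the hyperbolic distance from $g_{t_j}(z)$ to $w_k$ is bounded by a universal constant. The distortion theorem for $f_{t_j}$ then gives $R_{t_j}(v)\asymp R$ and $|z-v|\le CR$. The last assertion follows from~\eqref{eq-R}.
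\end{proof}

We fix the constant $K$ in the definition of $\Omega$ to be large in terms of the constant in Lemma~\ref{lem-geometry}. In the setting of that lemma, any two of
\begin{equation}\label{eq-three}
\widehat h_j(z),\qquad\widehat h_j(v),\qquad h_{r}(z)\ \text{ with }\ R/500\le r\le R
\end{equation}
then differ by at most $\Omega$, and each is at most $M$ in absolute value. Here $\widehat h_j(z)$ simply denotes $h_{R_{t_j}(z)/8}(z)$, whether or not $z$ is $\F_j$-measurable.

\subsection{Upper bound for the partition function}

Let
\[
X=\frac1n\sum_{j=0}^{n-1}\log Z_j ,
\]
and let $X^-$ be its negative part.

\begin{lem}\label{lem-upper}
With $\Lambda$ as in~\eqref{eq-Lambda}, we have $\E[X]\le\Lambda L+O(L^{1/2})$. Furthermore, $\|X^-\|_2=O(L)$.
\end{lem}

\begin{proof}
Fix $t\in[t_j,t_{j+1})$. We compare the two terms of the free energy at time $t$ with those of the discrete Gibbs measure.

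\medskip
\noindent\emph{Step 1: entropy.}
Write $\Pi_k=\Pi(x-x_k,\delta)$. The Fourier expansion of the Poisson kernel shows that
\[
\frac1N\sum_k\Pi_k=\Pi(Nx,1)\le\coth(1/2).
\]
By~\eqref{eq-poisson} and the log-sum inequality, at height $\delta$ we have
\[
P_t\log\frac{P_t}{\Pi(Nx,1)}\le\sum_k\nu_{j,k}\,\Pi_k\log(N\nu_{j,k}).
\]
Average over $x$ and use the definition of $\nu_{j,k}$. This gives
\begin{equation}\label{eq-entropy}
\Av_\delta(P_t\log P_t)\le-\xi\sum_k\nu_{j,k}\psi_{t_j}(w_k)-\log Z_j+\log\coth(1/2).
\end{equation}

\medskip
\noindent\emph{Step 2: mean of the field.}
By~\eqref{eq-static1}, $\Av_\delta(P_t\psi_t)=\sum_k\nu_{j,k}\psi_t(w_k)$. The point $z=f_t(w_k)$ is $\F_j$-measurable, and $\E[\hh_t(z)\mid\F_j]=\hh_{t_j}(z)$. So~\eqref{eq-hat} gives
\[
\E[\psi_t(w_k)\mid\F_j]-\psi_{t_j}(w_k)=\E\big[\widehat h_j(z)-\widehat h_j(v_{j,k})\,\big|\,\F_j\big]+Q\big(\ell_t(w_k)-\ell_{t_j}(w_k)\big).
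\]
By Lemma~\ref{lem-geometry} and~\eqref{eq-three}, the right side is at most $\E[\Omega\mid\F_j]+C$ in absolute value. The weights $\nu_{j,k}$ are $\F_j$-measurable and sum to $1$. Hence, by Lemma~\ref{lem-gff},
\begin{equation}\label{eq-mean}
\E\big[\Av_\delta(P_t\psi_t)\big]=\E\Big[\sum_k\nu_{j,k}\psi_{t_j}(w_k)\Big]+O(L^{1/2}),
\end{equation}
uniformly in $t$.

\medskip
\noindent\emph{Step 3: conclusion.}
Combine~\eqref{eq-entropy} and~\eqref{eq-mean}, and integrate over $t\in[0,1]$. We get
\[
\E[X]\le-\xi m(\delta)-S(\delta)+O(L^{1/2}).
\]
The first assertion now follows from Proposition~\ref{prop-free}, whose constant does not depend on the exploration.

For the second assertion, note that $\log Z_j\ge-L-\xi\psi_{t_j}(w_1)$. Lemma~\ref{lem-geometry} gives $|\ell_{t_j}(w_1)|=O(L)$. By~\eqref{eq-hat} and~\eqref{eq-three}, $|\hh_{t_j}(v_{j,1})|\le\E[M\mid\F_j]$. So Lemma~\ref{lem-gff} gives $\|(\log Z_j)^-\|_2=O(L)$ uniformly in $j$. We conclude by the triangle inequality.
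\end{proof}

\subsection{Lower bound for the partition function}

Let $Z(t)=Z_j$ for $t\in[t_j,t_{j+1})$, and define the clock
\[
\Theta(t)=\int_0^t\frac{ds}{Z(s)} .
\]

\begin{lem}\label{lem-clock}
For each $\zeta>0$, it holds with high probability that $\Theta(1)\le\delta^{\lambda-3\zeta}$.
\end{lem}

\begin{proof}
For each point, we record the value of the clock when that point drops to height $\delta$. We will show that the resulting function changes across a suitable small ball by at most $\delta^{\lambda-2\zeta}$ times the $D_h$-distance from its center to its boundary. Summing along a path then proves the lemma.

By~\eqref{eq-hat} and a union bound over the $N^4$ pairs $(j,k)$, with high probability
\begin{equation}\label{eq-good}
|\widehat h_j(v_{j,k})-\hh_{t_j}(v_{j,k})|\le L^{2/3}\qquad\text{for all }j,k .
\end{equation}
We work on the event that~\eqref{eq-good} holds, that $\Omega\le L^{2/3}$, and that the length bound of Lemma~\ref{lem-gff} holds. This event has high probability. Define
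\[
\tau(z)=\min\big\{1,\ \inf\{t\in[0,1]:G_t(z)\le\delta\}\big\},\qquad F(z)=\Theta(\tau(z)).
\]
Let $\mathcal A$ be the set of points $z$ such that $G_t(z)=\delta$ for some $t\in[0,1]$. Then $F=0$ on the circle $\{|z|=e^{-\delta}\}$, and this circle is contained in $\mathcal A$. If $|z|\le e^{-\delta}$ and $z\notin\mathcal A$, then $G_1(z)>\delta$, so that $F(z)=\Theta(1)$.

\medskip
\noindent\emph{Step 1: nearby points are reached at nearby times.}
Fix $z\in\mathcal A$. Put $R_*=R_{\tau(z)}(z)$ and $r=r(z)=R_*/100$. By Lemma~\ref{lem-geometry}, we have $|z|\ge1/12$ and $\delta^3\le r\le1/100$ for large $N$. Consider the time interval
\[
I=[\tau_-,\tau_+]=\{t\in[0,1]:\ \delta/2\le G_t(z)\le2\delta\},
\]
which contains $\tau(z)$. By~\eqref{eq-monotone},
\begin{equation}\label{eq-window}
R_*/5\le R_t(z)\le5R_*\qquad\text{for }t\in I .
\end{equation}
Hence $B_{4r}(z)\subset D_t\setminus\{0\}$ for $t\in I$, and $G_t$ is positive and harmonic in this ball. Harnack's inequality gives
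\[
\tfrac35\,G_t(z)\le G_t(z')\le\tfrac53\,G_t(z)\qquad\text{for }t\in I\text{ and }|z'-z|\le r .
\]
Fix such a point $z'$. If $\tau_->0$, then $G_{\tau_-}(z)=2\delta$, so $G_{\tau_-}(z')>\delta$. If $\tau_+<1$, then $G_{\tau_+}(z)=\delta/2$, so $G_{\tau_+}(z')<\delta$. In all cases $\tau(z')\in I$. Therefore
\begin{equation}\label{eq-osc}
|F(z')-F(z)|\le\int_I\frac{dt}{Z(t)}\qquad\text{whenever }|z'-z|\le r .
\end{equation}

\medskip
\noindent\emph{Step 2: the clock advances little during $I$.}
Let $t\in I\cap[t_j,t_{j+1})$, and write $g_t(z)=e^{ix-y}$. Choose $k$ with $|x-x_k|\le\pi\delta$ modulo $2\pi$. Since $\delta/2\le y\le2\delta$, we have $\Pi(x-x_k,y)\ge c/\delta$. Keeping only the $k$th term of~\eqref{eq-poisson}, we get
\begin{equation}\label{eq-speed}
\frac1{Z(t)}\le C\,P_t(g_t(z))\,e^{\xi\psi_{t_j}(w_k)} .
\end{equation}
By~\eqref{eq-good}, \eqref{eq-window} and~\eqref{eq-three}, we have $\hh_{t_j}(v_{j,k})\le h_r(z)+2L^{2/3}$. By Lemma~\ref{lem-geometry} and~\eqref{eq-window}, we have $e^{\ell_{t_j}(w_k)}\asymp r/\delta$. Recalling~\eqref{eq-psi}, we obtain
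\[
e^{\xi\psi_{t_j}(w_k)}\le C\,(r/\delta)^{\xi Q}\,e^{\xi h_r(z)+2\xi L^{2/3}} .
\]
The right side does not depend on $t$. By~\eqref{eq-evolution},
\[
\int_IP_t(g_t(z))\,dt=G_{\tau_-}(z)-G_{\tau_+}(z)\le2\delta .
\]
Integrating~\eqref{eq-speed} over $I$ therefore gives, for large $N$,
\begin{equation}\label{eq-local}
\int_I\frac{dt}{Z(t)}\le C\,\delta^{1-\xi Q}e^{2\xi L^{2/3}}\,r^{\xi Q}e^{\xi h_r(z)}\le\delta^{\lambda-\zeta}\,r^{\xi Q}e^{\xi h_r(z)} .
\end{equation}
Combine~\eqref{eq-osc} and~\eqref{eq-local} with Lemma~\ref{lem-gff}. For every $z\in\mathcal A$, and every path $\pi$ from $z$ to a point $z'\in\partial B_{r(z)}(z)$, we get
\begin{equation}\label{eq-lipschitz}
|F(z')-F(z)|\le\delta^{\lambda-2\zeta}\len(\pi;D_h).
\end{equation}

\medskip
\noindent\emph{Step 3: summing along a path.}
Let $\pi$ be a path from $\partial\D$ to $\partial B_{1/100}(0)$ of finite $D_h$-length, as in (M1), chosen in a way that does not depend on $N$. Let $z_0$ be its last visit to the circle $\{|z|=e^{-\delta}\}$. If $z_i\in\mathcal A$, let $z_{i+1}$ be the next point at which $\pi$ hits $\partial B_{r(z_i)}(z_i)$. Such a point exists, because $|z_i|\ge1/12$ and $r(z_i)\le1/100$.

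The radii $r(z_i)$ are at least $\delta^3$ and $\pi$ is continuous, so there is a first index $l$ with $z_l\notin\mathcal A$. After $z_0$ the path stays in $\{|z|<e^{-\delta}\}$. Hence $F(z_l)=\Theta(1)$, while $F(z_0)=0$. Applying~\eqref{eq-lipschitz} to the successive segments of $\pi$ gives
\[
\Theta(1)\le\sum_{i=0}^{l-1}|F(z_{i+1})-F(z_i)|\le\delta^{\lambda-2\zeta}\len(\pi;D_h).
\]
The length of $\pi$ is a finite random variable which does not depend on $N$. So it is at most $\delta^{-\zeta}$ with high probability.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-Q} and~\ref{thm-d}}

\begin{proof}[Proof of Theorem~\ref{thm-Q}]
Fix $\zeta>0$, and let $E$ be the event that $\Theta(1)\le\delta^{\lambda-3\zeta}$. By Jensen's inequality,
\[
X=\int_0^1\log Z(t)\,dt\ge-\log\Theta(1).
\]
Thus $X\ge(\lambda-3\zeta)L$ on $E$. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem-upper} and~\ref{lem-clock},
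\[
\Lambda L+O(L^{1/2})\ge\E[X]\ge(\lambda-3\zeta)L\,\mathbb P[E]-\|X^-\|_2\,\mathbb P[E^c]^{1/2}=(\lambda-3\zeta)L-o(L).
\]
Divide by $L$, let $N\to\infty$, and then let $\zeta\to0$. We obtain $\lambda\le\Lambda$, which is~\eqref{eq-main}.

Write $u=\xi Q$. Expanding~\eqref{eq-main} gives
\begin{equation}\label{eq-quadratic}
u^2+4p(2p-1)\,u\ge4p^3(2-p)-2\xi^2 .
\end{equation}
Equivalently,
\[
\big(u+2p(2p-1)\big)^2\ge4p^2(3p^2-2p+1)-2\xi^2 .
\]
For $p\ge1/2$, the quantity being squared on the left is non-negative. Taking square roots yields~\eqref{eq-Qbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-d}]
Let $d=d_\gamma$ and $\xi=\gamma/d$. By~\eqref{eq-dictionary}, $\xi Q(\xi)=k/d$. Multiplying~\eqref{eq-quadratic} by $d^2$ gives
\[
4p^3(2-p)\,d^2-4p(2p-1)k\,d-(k^2+2\gamma^2)\le0 .
\]
For $p\in(0,2)$ the leading coefficient is positive, so $d$ is at most the larger root of this quadratic. Since $(2p-1)^2+p(2-p)=3p^2-2p+1$, that root is the right side of~\eqref{eq-dbound}.
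\end{proof}

\end{document}
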